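\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Undecidability for traces of sets]{Undecidable extremal problems on traces of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of a point $x$ in a set family is the number of sets that are lost when $x$ is deleted from all members. F\"uredi and Pach asked for the least number $m(s)$ of sets per point in a large family all of whose defects exceed $s$. Exact formulas are known when $s$ is very close to a power of two. We prove that the problem has no algorithmic solution once the threshold $s$ may vary slightly from point to point. For every $\eps>0$, the optimal density cannot be approximated by any algorithm, even if all thresholds lie between $2^{d-1}-2^{\eps d}$ and $2^{d-1}$.

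We also show that it is undecidable whether a given linear inequality between the size of a family and the distribution of its defects always holds, and that the best coefficient in such an inequality can be transcendental. These results come from one reduction, which turns every local optimisation problem on graphs of bounded degree into an inequality for traces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a family of subsets of a finite set $V$. Its \emph{trace} on $T\subseteq V$ is $\cF_{|T}=\{F\cap T:F\in\cF\}$, and we call
\[
\df(x)=|\cF|-|\cF_{|V\setminus\{x\}}|
\]
the \emph{defect} of the point $x\in V$. If $\cF$ is \emph{hereditary}, that is, closed under taking subsets, then $\df(x)$ is the \emph{degree} of $x$, the number of members containing $x$. The following question goes back to F\"uredi and Pach~\cite{FP}; it is also Problem~3.8 in the book of Frankl and Tokushige~\cite{FT}.

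\begin{problem}\label{prob}
Find the largest $m=m(n,s)$ such that every family of at most $m$ subsets of an $n$-set has a point of defect at most $s$. In particular, find $m(s)=\lim_{n\to\infty}m(n,s)/n$.
\end{problem}

Theorems of Bondy~\cite{Bondy} and Bollob\'as (see~\cite{Lovasz}) give $m(0)=1$ and $m(1)=3/2$. Most later work concerns the formula
\begin{equation}\label{eq:known}
m(2^{d-1}-c)=\frac{2^d-c}{d}.
\end{equation}
It was proved by Frankl~\cite{Frankl} for $c=1$, by Watanabe and Frankl~\cite{WF} for $c=2$, and by Piga and Sch\"ulke~\cite{PS} for $c\le d/4$. Reiher and Sch\"ulke~\cite{RS} reached the optimal range $c\le d-1$. So did Li, Ma, and Rong~\cite{LMR} for $d\ge 50$, and they also settled $c=d$ for such $d$. All values with $s\le16$ are known as well; see the survey~\cite{survey}. No general formula has been proposed, and it is natural to ask whether there is at least a method that solves every problem of this kind.

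We show that there is none if the threshold is allowed to depend on the point. Given non-negative integers $s_1,\dots,s_r$, not necessarily distinct, take disjoint $n$-sets $V_1,\dots,V_r$. Let $m(n;s_1,\dots,s_r)$ be the largest $m$ such that for every family of at most $m$ subsets of $V_1\cup\dots\cup V_r$ there are $i$ and $x\in V_i$ with $\df(x)\le s_i$. Put
\[
m(s_1,\dots,s_r)=\lim_{n\to\infty}\frac{m(n;s_1,\dots,s_r)}{n}.
\]
The case $r=1$ is Problem~\ref{prob}. Our main result applies even when the thresholds are almost equal and, as in~\eqref{eq:known}, just below a power of two.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\eps>0$. There is no algorithm that, given integers $d$, $r$ and
\[
s_1,\dots,s_r\in\bigl[2^{d-1}-2^{\eps d},\,2^{d-1}\bigr],
\]
returns a rational number within distance $1$ of $m(s_1,\dots,s_r)$.
\end{theorem}

\begin{remark}
The quotients $m(n;s_1,\dots,s_r)/n$ can be found by exhaustive search, and they are upper bounds for the limit. Hence their rate of convergence has no computable bound. Moreover, no sound system of mechanically checkable arguments yields nearly optimal lower bounds in all cases. The number $r$ is unbounded in Theorem~\ref{thm:main}, and we do not decide whether the one-variable function $m(s)$ is computable.
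\end{remark}

Our second result is about the inequalities through which lower bounds are proved. A \emph{step function} is a non-decreasing, eventually constant function $\varphi\colon\mathbb N_0\to\mathbb R$ with $\varphi(0)=0$. Its \emph{jumps} are the integers $j$ with $\varphi(j)>\varphi(j-1)$. We call $\varphi$ \emph{valid} if every family satisfies
\begin{equation}\label{eq:valid}
|\cF|\ge\sum_{x\in V}\varphi(\df(x)).
\end{equation}
For example, Frankl's proof of~\eqref{eq:known} for $c=1$ establishes~\eqref{eq:valid} for the function $W$ defined in Section~\ref{sec:prelim}. Reiher and Sch\"ulke obtain $m(5)\ge13/4$ from the validity of the function given by $\varphi(j)=13/4-\max(6-j,0)/2$ for $j\ge1$, and the proof of their main theorem rests on a similar strengthening.

\begin{theorem}\label{thm:second}\leavevmode
\begin{enumerate}
\item There is a finite set $S$ of integers such that no algorithm decides whether a given rational-valued step function with jumps in $S$ is valid.
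\item There are rational-valued step functions $\varphi_0$ and $\varphi_1$ such that, for $\lambda\in[0,1]$, the function $(1-\lambda)\varphi_0+\lambda\varphi_1$ is valid if and only if $\lambda\ge1/e$.
\end{enumerate}
\end{theorem}

The closest earlier results that we know of are the undecidability theorems of Hatami and Norine~\cite{HN} for subgraph densities and of Cs\'oka~\cite{Csoka} for neighbourhood statistics of graphs of bounded degree; see also~\cite{LL,LTV}. There the input contains graphs or hypergraphs, and these can describe a computation directly. Here we may only count the members of a family and bound its degrees from below, so all the structure has to be forced by extremality. Theorem~\ref{thm:main} uses the undecidability theorem with which Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV,BCV} refuted the Aldous--Lyons conjecture. Theorem~\ref{thm:second} does not depend on that work.

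\subsection{Idea of the proof}
Following Frankl~\cite{Frankl}, let every set distribute a unit weight equally among its points. By a theorem of Katona, a vertex of given degree receives the least weight when its link is an initial segment of the colexicographic order. We use one particular initial segment as a building block. It has three distinguished vertices, each of which is the only vertex of its degree, so it can be regarded as a triangle with labelled corners.

We take blocks of many widely separated sizes, one size for each kind of triangle, and glue them at their corners. The degree of a corner is then roughly a sum of terms of different magnitudes, and it records which kinds of triangles meet there. Two triangles that share an edge save one set. Thus the most economical families are the two-dimensional complexes with prescribed links, and these can express any local condition on a graph.

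The main task is to prove that nothing else is more economical. We recover the blocks from an arbitrary family, largest first, using the stability theorem of Ellis, Keller, and Lifshitz~\cite{EKL} for the edge-isoperimetric inequality. Wherever this fails, some vertex has a large surplus of weight, which is passed to the vertices that need it. The ideas of grouping vertices into nearly complete clusters, and of letting the vertices of a cluster give up part of their share of the sets that leave it, are due to Piga and Sch\"ulke~\cite{PS}.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$, and $[n]=\{1,\dots,n\}$. The \emph{vertices} of a family are the points that lie in some member. The \emph{link} of $x$ in $\cF$ is $\{F\setminus\{x\}:x\in F\in\cF\}$. A vertex $x$ is \emph{free} if $F\triangle\{x\}\in\cF$ for all $F\in\cF$. The \emph{cone} over $\cF$ with a new apex $x$ is $\cF\cup\{F\cup\{x\}:F\in\cF\}$. The \emph{dual} of $\cF\subseteq2^U$ is $\{U\setminus F:F\in2^U\setminus\cF\}$.

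\begin{lemma}[Alon~\cite{Alon}, Frankl~\cite{Frankl}]\label{lem:hered}
For every $\cF\subseteq2^V$ there is a hereditary $\cF'\subseteq2^V$ with $|\cF'|=|\cF|$ and $|\cF'_{|T}|\le|\cF_{|T}|$ for all $T\subseteq V$.
\end{lemma}

Hence only hereditary families matter, both for~\eqref{eq:valid} and for $m(n;s_1,\dots,s_r)$. The latter is the least number of non-empty members of a hereditary family in which, for each $i$, all degrees in $V_i$ exceed $s_i$. It is finite for large $n$ and subadditive in $n$. So the limit $m(s_1,\dots,s_r)$ exists and is an infimum.

Let $\cR(m)$ be the family of all sets $R$ of positive integers with $\sum_{i\in R}2^{i-1}<m$, and put
\[
W(m)=\sum_{R\in\cR(m)}\frac1{|R|+1}.
\]
Three facts are immediate from binary expansions. The link of a vertex of degree $j$ in $\cR(m)$ is a copy of $\cR(j)$. The cone over $\cR(m)$ is a copy of $\cR(2m)$. The dual of $\cR(2^n-m)\subseteq2^{[n]}$ is $\cR(m)$.

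\begin{theorem}[Katona~\cite{Katona}]\label{thm:katona}
If $\cA$ is hereditary and $w\colon\mathbb N_0\to\mathbb R$ is non-increasing, then $\sum_{A\in\cA}w(|A|)\ge\sum_{R\in\cR(|\cA|)}w(|R|)$.
\end{theorem}

Regard $2^{[n]}$ as the vertex set of the $n$-dimensional cube, and write $\partial\cA$ for the edge boundary of $\cA\subseteq2^{[n]}$. By the edge-isoperimetric inequality~\cite{Harper}, $\cA$ spans at most $\frac12|\cA|\log|\cA|$ edges. Ellis, Keller, and Lifshitz~\cite{EKL} proved that some image $\cG$ of $\cR(|\cA|)$ under an automorphism of the cube satisfies $|\cA\triangle\cG|\le C_0(|\partial\cA|-|\partial\cR(|\cA|)|)$, where $C_0$ is an absolute constant. We use this in the following form.

\begin{lemma}\label{lem:ekl}
There is an absolute constant $C$ such that for every hereditary family $\cA$ some copy $\Lambda$ of $\cR(|\cA|)$ satisfies
\[
|\cA\triangle\Lambda|\le C\Bigl(\sum_{R\in\cR(|\cA|)}|R|-\sum_{A\in\cA}|A|\Bigr).
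\]
\end{lemma}

\begin{proof}
A hereditary family has $|\partial\cA|=n|\cA|-2\sum_{A\in\cA}|A|$, so $\cG$ satisfies this bound with $C=2C_0$. The family $\cG$ arises from a copy of $\cR(|\cA|)$ by reflecting some coordinates. Undoing the reflection of a coordinate $x$ affects only those pairs $\{F,F\cup\{x\}\}$ of which $\cG$ contains just the larger set, and it replaces that set by the smaller one. Since $\cA$ is hereditary, this does not increase $|\cA\triangle\cG|$.
\end{proof}

Next we describe the problems that will be encoded. Fix a finite set of labels and an integer $\kappa$. A \emph{structure} is a non-empty finite set $\Omega$ of labelled points together with partial injections $\sigma_1,\dots,\sigma_\kappa$ of $\Omega$ into itself, called \emph{generators}. Distances refer to the graph that joins each $\omega$ to the points $\sigma_j\omega$.

A \emph{local function of radius $\rho$} assigns a rational number $f(\omega)$ to every point $\omega$ of every structure. This number may depend only on which words of length at most $\rho$ in the $\sigma_j^{\pm1}$ are defined at $\omega$, which of them lead to the same point, and which labels they lead to. So $f$ is given by a finite table. Put
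\[
\mu(f)=\sup_\Omega\frac1{|\Omega|}\sum_{\omega\in\Omega}f(\omega).
\]

\begin{theorem}[Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV,BCV}]\label{thm:bclv}
No algorithm, given a local function $f$ with values in $[0,1]$ and a rational $\gamma>0$, computes $\mu(f)$ to within $\gamma$.
\end{theorem}

This is their theorem that the sofic value of a subgroup test cannot be approximated; see~\cite[Section~7]{BCLV} or~\cite[Fact~1.10]{BC}. A subgroup test assigns to a point of a finite permutation action a rational number in $[0,1]$ that depends on which of finitely many given words fix the point. Its sofic value is the supremum of the averages of this number. To obtain a local function, assign $0$ whenever one of the words is undefined. The supremum does not change, because partial injections extend to permutations.

Both of our results are derived from the following reduction.

\begin{theorem}\label{thm:transfer}
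Let $\eps>0$. From a local function $f$ one can compute rational-valued step functions $\varphi_0$ and $\varphi_1$ such that, for $\lambda\in[0,1]$,
\[
\varphi_\lambda=(1-\lambda)\varphi_0+\lambda\varphi_1\text{ is valid}\quad\Longleftrightarrow\quad\lambda\ge\mu(f).
\]
Their jumps depend only on $\eps$, $\kappa$, $\rho$ and the set of labels, and there is a $d$ such that all jumps lie in $[2^{d-1}-2^{\eps d}+1,\,2^{d-1}]$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:transfer}}

\subsection{Two local lemmas}
Fix an integer $q\ge\max(100,11/\eps)$ and put $\eta=1/q$. Let $t$ be a power of two that is large in terms of $q$ and $C$, and set
\begin{equation}\label{eq:param}
d=qt,\qquad k=10t,\qquad \ell=\log t,\qquad N(z)=2^{d-1}-z2^{k-1}.
\end{equation}
A \emph{block} is a copy of $\cR(2^d-21\cdot2^k)$. It has $d$ vertices, and its dual is a copy of $\cR(21\cdot2^k)$. The five vertices of $\cR(21)$ have degrees $10,10,9,8,5$. It follows that the degrees in a block are the numbers $N(z)$ with
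\[
z\in Z=\{21,22,24,26,32,42\}.
\]
A vertex of degree $N(z)$ is said to be in \emph{position} $z$. The $k$ vertices in position $21$ are free. Each of the positions $24$, $26$, $32$ is held by exactly one vertex. The minimal non-members of $\cR(21\cdot2^k)$ have size at most $3$, so the maximal members of a block have size at least $d-3$.

Our first lemma says that blocks are the only way to fit together links of these kinds.

\begin{lemma}\label{lem:rigid}
Let $|U|=d$ and $\cG\subseteq2^U$. Suppose that for every $y\in U$ the link of $y$ in $\cG$ differs in at most $2^t$ sets from a copy $\Lambda_y\subseteq2^{U\setminus\{y\}}$ of $\cR(N(z_y))$, where $z_y\in Z$. Then there is a block on $U$ in which every $y$ has link $\Lambda_y$.
\end{lemma}

\begin{proof}
The dual of $\Lambda_y$ is a copy of $\cR(z_y2^{k-1})$. It has at most $k+5$ vertices, and at least $k-1$ of them are free, both in the dual and in $\Lambda_y$. Let $\Lambda_{y,y'}\subseteq2^{U\setminus\{y,y'\}}$ be the link of $y'$ in $\Lambda_y$. Its dual consists of the members of the dual of $\Lambda_y$ that avoid $y'$. So it has at most $k+5$ vertices, at least $k-2$ of which are free.

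Two distinct families with these two properties differ in at least $2^{k-9}$ sets. Indeed, a vertex of only one of them lies in at least $2^{k-3}$ of its members, and if the vertex sets agree, then there are at least $k-9$ common free vertices. On the other hand, $\Lambda_{y,y'}$ and $\Lambda_{y',y}$ differ in at most $2^{t+1}$ sets. Hence
\begin{equation}\label{eq:sym}
\Lambda_{y,y'}=\Lambda_{y',y}\quad\text{for all distinct }y,y'\in U.
\end{equation}
The same count now shows that any two of the families $\Lambda_y$ have a common free vertex.

Choose $y$ with $z_y$ minimal, and let $\cT$ be the cone over $\Lambda_y$ with apex $y$. If $y'$ is free in $\Lambda_y$, then its link in $\cT$ is the cone over $\Lambda_{y,y'}$ and has $N(z_y)\ge|\Lambda_{y'}|$ members. By~\eqref{eq:sym} it is contained in $\Lambda_{y'}$, so it equals $\Lambda_{y'}$. For any other $y''\ne y$, choose $y'$ free in both $\Lambda_y$ and $\Lambda_{y''}$. Then $y'$ is free in $\Lambda_{y''}$ and in the link of $y''$ in $\cT$, and by~\eqref{eq:sym} its link in either family is $\Lambda_{y',y''}$. So these two families coincide.

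Thus the links of $\cT$ are the given ones. Finally, $\cT$ is a copy of $\cR(2^d-z_y2^k)$, and a point of $U$ that is not a vertex of its dual has degree $N(2z_y)$. Therefore $2z_y\in Z$, which forces $z_y=21$.
\end{proof}

The second lemma gives a surplus of weight to every link that is far from the intended one. It keeps back part of the weight of small sets for later use. Define
\[
g(j)=\frac12\Bigl(\frac1j+\frac1\ell\Bigr)\quad\text{for }1\le j\le\ell,\qquad g(j)=\frac1j\quad\text{for }j\ge\ell.
\]

\begin{lemma}\label{lem:weight}
Let $N=0$ or $N=N(z)$ with $z\in Z$. Let $\cA$ be a hereditary family of sets of size less than $2d$. Let $\cB$ be a family of sets of size at most $2d$ such that every $F\in\cB$ has a $3$-element subset $F_0$ for which all sets between $F_0$ and $F$ belong to $\cB$. Let $\cC$ be any family, and suppose that $|\cA|+|\cB|+|\cC|\ge N-t$. Then there is a copy $\Lambda$ of $\cR(N)$ such that, with $\delta=|\cA\triangle\Lambda|+|\cB|+|\cC|$,
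\begin{equation}\label{eq:weight}
\sum_{A\in\cA}g(|A|+1)+(1+\eta)\sum_{F\in\cB}g(|F|)+\frac\eta4|\cC|\ge W(N)+\frac\delta{d^3}-2^{t/3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=|\cA|$ and $b=|\cB|+|\cC|$. The left side of~\eqref{eq:weight} is at least $(M+b)/(2d)$, while $W(N)\le2^d/d$ and $\delta\le M+b+N$. So any $\Lambda$ will do if $M+b\ge2^{d+2}$, and we may assume that $M+b<2^{d+2}$.

The function $j\mapsto g(j+1)+j/(8d^2)$ is non-increasing for $0\le j<2d$, and $\cR(M)$ has at most $(d+3)^\ell$ members of size less than $\ell$. By Theorem~\ref{thm:katona} and Lemma~\ref{lem:ekl}, some copy $\Lambda'$ of $\cR(M)$ satisfies
\begin{equation}\label{eq:A}
\sum_{A\in\cA}g(|A|+1)\ge W(M)-(d+3)^\ell+\frac{|\cA\triangle\Lambda'|}{8Cd^2}.
\end{equation}

The family $\cB$ spans at least $\sum_{F\in\cB}(|F|-3)$ edges of the cube. Hence its members have average size at most $y=d/2+4$. We have $g(j)\ge(2y-j)/y^2$ for all $j$: this follows from the convexity of $1/j$ if $j\ge\ell$, and from $1/\ell\ge2/y$ otherwise. So $\sum_{F\in\cB}g(|F|)\ge|\cB|/y$. As $d$ is large in terms of $\eta$, we get
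\begin{equation}\label{eq:B}
(1+\eta)\sum_{F\in\cB}g(|F|)+\frac\eta4|\cC|\ge\Bigl(\frac2{d-6}+\frac\eta d\Bigr)b.
\end{equation}

It remains to compare $W(M)$ with $W(N)$. If $M\ge N$, then $W(M)-W(N)\ge(M-N)/(d+3)$. Suppose that $M<N$, and write $N=2^{e_1}+2^{e_2}+\cdots$ with $e_1>e_2>\cdots$. Then $\cR(N)$ is the disjoint union of the cubes $\{X_j\cup Y:Y\subseteq[e_j]\}$, where $X_j=\{e_1+1,\dots,e_{j-1}+1\}$. The number $2^{d-k}-z$ has at most five binary digits equal to zero, so $|X_j|+e_j\ge d-7$. The mean of $1/(|R|+1)$ on the $j$-th cube is at most its mean over all subsets of $X_j\cup[e_j]$, which is less than $2/(d-6)$. The family $\cR(N)\setminus\cR(M)$ meets each cube in an up-set, and by the Harris--Kleitman inequality~\cite{Kleitman} the mean on an up-set is no larger. Thus $W(N)-W(M)\le2(N-M)/(d-6)$. Since $N-M\le b+t$, in both cases
\begin{equation}\label{eq:W}
W(M)\ge W(N)+\frac{\max(M-N,0)}{d+3}-\frac{2(b+t)}{d-6}.
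\end{equation}

Choose a copy $\Lambda$ of $\cR(N)$ that contains $\Lambda'$ or is contained in it. Then
\[
\delta\le|\cA\triangle\Lambda'|+\max(M-N,0)+2b+t.
\]
Combining \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:W} gives~\eqref{eq:weight}, because $(d+3)^\ell+2\le2^{t/3}$.
\end{proof}

\subsection{Stars and types}
Let $f$ be a local function. We may assume that its radius $\rho$ is at least $2$. We may also assume that there is a generator on which $f$ does not depend, since adding one does not change $\mu(f)$. Given any structure, we can take three disjoint copies and let this generator permute all their points cyclically. So $\mu(f)$ is already the supremum over connected structures with at least three points. Call such structures \emph{proper}.

Put $Q=(2\kappa+1)^{2\rho}$. The points of a proper structure can be given \emph{names} from $[Q]$ so that distinct points within distance $2\rho$ have distinct names. The \emph{colour} of $\omega$ consists of its label, its name, and the list of the names of the points $\sigma_j^{\pm1}\omega$, with a blank wherever such a point is undefined. A \emph{triangle} is a set of three points at pairwise distance at most $\rho$. The \emph{star} of $\omega$ is the pair $(a,H)$, where $a$ is the colour of $\omega$ and $H$ is the graph formed by the pairs of colours of $\omega',\omega''$ over all triangles $\{\omega,\omega',\omega''\}$.

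Since the structure is proper and $\rho\ge2$, every other point within distance $\rho$ of $\omega$ lies in a triangle with $\omega$. Hence the vertices of $H$ correspond bijectively to these points, and the edges of $H$ to the triangles containing $\omega$. By following the lists of names one can read off from the star where each word of length at most $\rho$ leads. So $f(\omega)$ is determined by the star $\tau$ of $\omega$, and we denote it by $f(\tau)$. From now on a \emph{star} is the star of some point in some named proper structure. A star depends only on the ball of radius $2\rho$, so all stars can be found by inspecting the structures with at most $Q$ points.

Order the colours linearly, and number the three-element sets of colours $2,\dots,L$. The integers $1,\dots,L$ are called \emph{levels}. Level $i$ has its own parameters~\eqref{eq:param}, and its own blocks, determined by a number $t_i$. We take $t_L$ large in terms of $q$, $C$ and $L$, and put $t_i=4^{d_{i+1}}$ for $i<L$. All requirements on $t_L$ are explicit, so it can be computed. For $i<L$ we have
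\begin{equation}\label{eq:scales}
\ell_i=2d_{i+1}\qquad\text{and}\qquad\sum_{j>i}2^{d_j}\le L\sqrt{t_i}.
\end{equation}
At level $1$ the position $24$ is \emph{public}. At the other levels the positions $24$, $26$, $32$ are public. All remaining positions are \emph{private}. The same words are used for the vertices of a block that hold these positions.

A \emph{type} prescribes a position at some of the levels. There are three kinds of types.
\begin{enumerate}
\item A private position at level $1$, and nothing else.
\item Position $24$ at level $1$, and a private position at exactly one other level.
\item A star $(a,H)$. It prescribes position $24$ at level $1$. For every edge $bc$ of $H$, it prescribes at the level of $\{a,b,c\}$ the position $24$, $26$ or $32$, according to whether $a$ is the first, second or third of these colours.
\end{enumerate}
For a type $\tau$ let $N_i(\tau)$ be the degree belonging to its position at level $i$, and let $N_i(\tau)=0$ if it has no position there. Put $o(\tau)=2|E(H)|-|V(H)|$ for a star and $o(\tau)=0$ otherwise, so that $0\le o(\tau)\le2L$. The \emph{degree} and the \emph{price} of $\tau$ are
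\[
D_\tau=1+\sum_i\bigl(N_i(\tau)-1\bigr)-o(\tau),\qquad
P_\tau=1+\sum_i\bigl(W(N_i(\tau))-1\bigr)-\frac{o(\tau)}2,
\]
where $i$ runs over the levels with $N_i(\tau)>0$.

Distinct types have distinct vectors $(N_1(\tau),\dots,N_L(\tau))$. At the first level $i$ where two such vectors differ, the entries differ by at least $2^{k_i-1}$, and their values under $W$ differ by at least $2^{k_i-1}/d_i$. By~\eqref{eq:scales} this outweighs all later levels. So the degrees $D_\tau$ are distinct, and
\begin{equation}\label{eq:monotone}
D_\tau<D_{\tau'}\quad\text{implies}\quad P_\tau+2<P_{\tau'}.
\end{equation}
Moreover $2^{d_1-1}-21\cdot2^{k_1}\le D_\tau\le2^{d_1-1}$. By the choice of $q$, all degrees lie in the interval required in Theorem~\ref{thm:transfer}, with $d=d_1$.

\begin{constr}\label{constr}
Let $\Omega$ be a named proper structure. For every triangle take a block of the level given by its colours. Its public vertices are the points of the triangle, in the order of their colours, and its private vertices are new. Then, for every vertex present so far, take a block of level $1$ in which this vertex is public and all other vertices are new. Let $\cF_\Omega$ be the union of all these blocks.

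Every vertex has a type in the obvious way, and the points of $\Omega$ have their stars. Two blocks share at most two vertices. At a vertex $x$ of type $\tau$, the singleton $\{x\}$ lies in every block through $x$, and the pairs containing $x$ are repeated $o(\tau)$ times in total. Hence $x$ has degree $D_\tau$, and $\sum_{x\in F\in\cF_\Omega}1/|F|=P_\tau$. In particular, $|\cF_\Omega|-1$ is the sum of the prices of all vertices.
\end{constr}

\subsection{The lower bound}
We now show that the construction cannot be improved. Suppose that some points have stars as their types, and that some triples of these points are designated as triangles. A point of type $(a,H)$ has colour $a$, and its \emph{neighbours} are the other points of its triangles. It is \emph{sound} if it lies in exactly one triangle with colours $a,b,c$ for each edge $bc$ of $H$, lies in no other triangle, and has exactly $|V(H)|$ neighbours.

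\begin{prop}\label{prop:lower}
Let $\cF$ be hereditary. Suppose that some of its vertices $x$ are given types $\tau(x)$ with $\df(x)\ge D_{\tau(x)}$, and that at least one vertex has a type. Then one can designate triangles among the vertices whose types are stars, at most $L$ through each vertex, so that the set $X$ of those among them that are not sound satisfies
\[
|\cF|-1\ge\sum_xP_{\tau(x)}+\frac{|X|}2.
\]
\end{prop}

\begin{proof}
Give every vertex a \emph{share} $1/|F|$ of each $F\in\cF$ containing it. The shares add up to $|\cF|-1$. We redistribute them in rounds $1,\dots,L$.

In round $i$ we select some pairwise vertex-disjoint blocks of level $i$. Their members that are not in $\cF$ are \emph{missing}. The members of $\cF$ that lie in no block selected so far are \emph{residual}. Let $I(x)$ be the sum of $1/|F|$ over the sets $F\ni x$ in the union of the blocks selected so far. We credit $x$ with $I(x)$ and with its shares of residual sets. Each missing set then creates a debt of $1$, which has to be paid.

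Every vertex is \emph{active} or \emph{retired}. At the start the retired vertices are those without a type. Vertices retire only at the end of a round, and new blocks contain only active vertices. So a residual set that contains a retired vertex stays residual. The following will hold at the start of round $i$.
\begin{enumerate}
\item[(I1)] An active vertex lies in exactly one selected block of each level $j<i$ at which its type has a position, and in no other. It holds the prescribed positions, and these are public.
\item[(I2)] If a residual set $F$ contains a private vertex and a public vertex of the same selected block, then the former has given $\eta/|F|$ to the latter on account of $F$.
\item[(I3)] Every retired vertex has set aside a \emph{reserve} $\eta/|F|$ for each residual set $F$ that contains it and has $|F|\le d_i$.
\end{enumerate}
For $i=1$ the vertices without a type take their reserves from their shares. During the whole process, each vertex of $F$ will draw at most $\eta/|F|^2$ from a reserve for $F$, so no reserve is overdrawn.

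We describe round $i$, omitting the index $i$ from the parameters.

\smallskip
\emph{Step 1: the weight of an active vertex.}
Let $x$ be active, with type $\tau$, and put $N=N_i(\tau)$. Let $\cA_x$ consist of the sets $F\setminus\{x\}$ such that $x\in F\in\cF$, $|F|\le2d$, and $F$ contains no private vertex of a selected block through $x$. This family is hereditary. At most $4L$ of its members come from sets that are not residual.

Next consider the residual sets $F\ni x$ that do contain a private vertex $p$ of a selected block $\cT$ through $x$. Put $F$ into $\cC_x$ if it lies within the vertex set of such a block. Otherwise put it into $\cB_x$, provided that $|F|\le2d$. In the latter case $F$ has a vertex $p'$ outside $\cT$. As $\cT$ is the only selected block containing both $x$ and $p$, all sets between $\{x,p,p'\}$ and $F$ belong to $\cB_x$.

If some set was left out of $\cA_x$ or $\cB_x$ because of its size, then its subsets provide at least $2^{2d-3}$ members of that family. If not, then the three families account for all residual sets containing $x$, and by (I1) and the definition of $D_\tau$ there are at least $N-1-2L$ of those. So Lemma~\ref{lem:weight} applies, and it gives a copy $\Lambda_x$ of $\cR(N)$ and a number $\delta_x$. Call $x$ \emph{regular} if $\delta_x\le2^t$, and \emph{irregular} otherwise. For a regular vertex no set was left out.

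By (I2), $x$ has received at least $\eta/|F|$ for every $F\in\cB_x$. It has received at least $\eta/4$ for every $F\in\cC_x$, because at least a quarter of the vertices of such a set are private in the block concerned. Suppose that $x$ sets aside $1/|F|-g(|F|)$ for every residual $F\ni x$. By~\eqref{eq:scales} this is at least $1/(4|F|)$ when $|F|\le d_{i+1}$, which suffices for (I3) in later rounds. By Lemma~\ref{lem:weight}, $x$ would still hold at least
\[
I(x)+W(N)+\frac{\delta_x}{d^3}-2^{t/3}-4L.
\]
Two blocks through $x$ share only public vertices, so $I(x)\ge\sum_{j<i}W(N_j(\tau))-3L$. Since $P_\tau\le\sum_jW(N_j(\tau))$, it follows from~\eqref{eq:scales} that $x$ would hold at least
\begin{equation}\label{eq:hold}
P_\tau+1+\frac{\delta_x}{d^3}-2^{t/2}.
\end{equation}

\smallskip
\emph{Step 2: selecting blocks.}
For a regular vertex $x$ with $N_i(\tau(x))>0$, let $U_x$ consist of $x$ and the $d-1$ vertices of $\Lambda_x$. All but at most $21\cdot2^k+2^t$ of the subsets of $U_x$ that contain $x$ belong to $\cF$. Hence
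\begin{equation}\label{eq:many}
\text{any $y,y'\in U_x$ lie in at least $2^{d-4}$ residual sets $F$ with $x\in F\subseteq U_x$.}
\end{equation}
Call $x$ \emph{stranded} if $U_x$ contains a retired or an irregular vertex.

Suppose that $x$ is not stranded, and let $y\in U_x$. The private vertices of earlier blocks are retired by (I1). So the link of $y$ in $\cF\cap2^{U_x}$ is $\cA_y\cap2^{U_x}$. As $y$ is regular,~\eqref{eq:many} shows that every other point of $U_x$ is a vertex of $\Lambda_y$. Thus $N_i(\tau(y))>0$ and $U_y=U_x$. By Lemma~\ref{lem:rigid} there is a block on $U_x$ in which every $y$ has link $\Lambda_y$, and hence holds its prescribed position. We select this block. The blocks obtained in this way are pairwise vertex-disjoint. They cover exactly those regular vertices that have a position at level $i$ and are not stranded.

\smallskip
\emph{Step 3: irregular and stranded vertices.}
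These vertices set aside their reserves as in Step~1 and retire. Every stranded vertex $x$ chooses a vertex $y\in U_x$ that is irregular or was retired before this round, and receives $2^{t/2}$ from it.

If $y$ was retired, then $x$ draws at most $\eta/|F|^2$ from the reserve of $y$ for each of the sets $F$ given by~\eqref{eq:many}. This suffices, as $\eta2^{d-4}/d^2\ge2^{t/2}$.

If $y$ is irregular, then it lies in at most $2^{d-1}+\delta_y$ residual sets of size at most $d$. By~\eqref{eq:many} it is chosen by at most
\[
\frac{d(2^{d-1}+\delta_y)}{2^{d-4}}\le\frac{9d\,\delta_y}{2^t}
\]
vertices, so it pays at most $9d\,\delta_y2^{-t/2}$. As $\delta_y>2^t$, this is less than $\delta_y/d^3-2^{t/2}$.

By~\eqref{eq:hold}, every irregular or stranded vertex retires with at least its price plus $1$.

\smallskip
\emph{Step 4: private vertices.}
Let $\cT$ be a block selected in this round. Its private vertices pay its debt, make the gifts required by (I2), set aside reserves, and retire. We check that they can afford this.

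Let $G\in\cT$ be missing, and let $y\in G$. All sets between $G$ and a maximal member of $\cT$ containing it are missing too, and they give members of $\Lambda_y\setminus\cA_y$. So $|G|\ge d-3-t$, and $G$ contains at least $d-2t$ private vertices. They share its debt equally, each paying at most $1/(d-2t)$.

Let $p$ be a private vertex of $\cT$. Its type is of the first or second kind. So exactly $D_{\tau(p)}$ members of the selected blocks contain $p$, and $I(p)=P_{\tau(p)}$. Since $\df(p)\ge D_{\tau(p)}$, the vertex $p$ lies in at least as many residual sets as missing sets. It therefore suffices to raise $1/(d-2t)$ from each residual set $F\ni p$.

If $F\in\cC_p$, we use the gift of at least $\eta/4$ that $p$ has received for $F$. Otherwise we claim that $|F|\le d-8t$.
\begin{itemize}
\item If $F\in\cB_p$, then $2^{|F|-3}\le|\cB_p|\le2^t$.
\item If $F\setminus\{p\}\in\cA_p$ and $F$ has a vertex outside $\cT$, then $2^{|F|-2}\le|\cA_p\setminus\Lambda_p|\le2^t$.
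\item In the remaining case $F\subseteq U_p$ and $F\notin\cT$. Deleting free vertices of $\cT$ from $F\setminus\{p\}$ gives members of $\cA_p\setminus\Lambda_p$. So $F$ contains at most $t+1$ of the $k$ free vertices, and $|F|\le d-k+t+1$.
\end{itemize}
This proves the claim. Consequently $1/(d-2t)\le(1-6\eta)/|F|$, and we take this amount from the share of $p$ in $F$.

In either case at least $6\eta/|F|$ of the share remains. This covers the reserve for $F$ and the gifts to at most three public vertices. So $p$ retires with at least its price.

\smallskip
All other active vertices stay active and pay nothing. Thus (I1)--(I3) hold for the next round.

After round $L$, designate as triangles the public triples of the selected blocks of levels $2,\dots,L$. All debts have been paid. Every retired vertex with a type holds at least its price. A retired vertex whose type is a star has retired in Step~3, so it holds at least $1$ more. By (I1), a vertex $x$ that is still active has a star $\tau=(a,H)$ as its type and lies in exactly the prescribed triangles. If it has $n_x$ neighbours, then $n_x\ge|V(H)|$, and the count in Construction~\ref{constr} gives
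\[
I(x)=P_\tau+\frac{n_x-|V(H)|}2.
\]
So every vertex of $X$ holds at least its price plus $1/2$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $K=1+\max|f|$ and $\xi=1/((8L+4)K)$. For $j\in\mathbb N_0$ let $\tau$ be the type with the largest degree $D_\tau\le j$, and define
\[
\varphi_\lambda(j)=\begin{cases}P_\tau+\xi(f(\tau)-\lambda)&\text{if $\tau$ is a star,}\\ P_\tau&\text{otherwise.}\end{cases}
\]
Put $\varphi_\lambda(j)=0$ if there is no such type. This is affine in $\lambda$. By~\eqref{eq:monotone} it is a step function for $\lambda\in[0,1]$, and its jumps are the numbers $D_\tau$.

For the family of Construction~\ref{constr} we have
\begin{equation}\label{eq:constr}
\sum_x\varphi_\lambda(\df(x))=|\cF_\Omega|-1+\xi\sum_{\omega\in\Omega}(f(\omega)-\lambda).
\end{equation}
If $\lambda<\mu(f)$, then the last sum is positive for some proper $\Omega$. The union of sufficiently many vertex-disjoint copies of $\cF_\Omega$ then violates~\eqref{eq:valid}.

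Now let $\lambda\ge\mu(f)$, and let $\cF$ be hereditary. Give each vertex $x$ the type used in the definition of $\varphi_\lambda(\df(x))$, if there is one. We may assume that some vertex has a type, and apply Proposition~\ref{prop:lower}. Let $\Omega$ be the set of vertices whose types are stars. We are done if $\Omega$ is empty, so assume that it is not.

We turn $\Omega$ into a structure, reading labels and names from the colours. Let $\sigma_jx=y$ if $x$ and $y$ are sound, they are equal or neighbours, the colour of $x$ lists the name of $y$ under $\sigma_j$, and the colour of $y$ lists the name of $x$ under $\sigma_j^{-1}$. A sound vertex and its neighbours have pairwise distinct names, so $\sigma_j$ is a partial injection.

Suppose that $x$ and all its neighbours are sound. We claim that $f(x)=f(\tau(x))$. Take a point $\omega$ with star $\tau(x)$ in some named proper structure. There is a colour-preserving bijection $\pi$ from the ball of radius $\rho$ around $\omega$ to the set consisting of $x$ and its neighbours, and it maps the triangles containing $\omega$ to triangles. Let $\omega'$ be at distance less than $\rho$ from $\omega$, and let $\sigma$ be a generator or the inverse of one. If $\sigma\omega'$ is undefined, then the colour of $\pi(\omega')$ has a blank under $\sigma$, so $\sigma\pi(\omega')$ is undefined. Otherwise $\pi(\omega')$ and $\pi(\sigma\omega')$ are equal or neighbours, and their colours list each other's names, so $\sigma\pi(\omega')=\pi(\sigma\omega')$. This proves the claim.

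The claim applies to all but at most $(2L+1)|X|$ points of $\Omega$. Hence
\[
\xi\sum_{x\in\Omega}\bigl(f(\tau(x))-\lambda\bigr)\le\xi(\mu(f)-\lambda)|\Omega|+2K\xi(2L+1)|X|\le\frac{|X|}2.
\]
Together with Proposition~\ref{prop:lower} this gives~\eqref{eq:valid}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is such an algorithm. Let $f$ be a local function with values in $[0,1]$, and let $\lambda\in[0,1]$ and $\gamma>0$ be rational. We show how to distinguish the case $\mu(f)\le\lambda$ from the case $\mu(f)\ge\lambda+\gamma$. Running this test for all multiples $\lambda$ of $\gamma$ in $[0,1]$ determines $\mu(f)$ to within $2\gamma$, contrary to Theorem~\ref{thm:bclv}.

We keep the notation of the previous section. The family $\cF_\Omega$ has at most $J|\Omega|$ vertices, where $J=d_1(1+Ld_2)$. Choose an integer $T$ with
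\[
\frac{\xi\gamma T}2\ge3+\sum_\tau D_\tau.
\]
For every non-zero integer vector $\mathbf n=(n_\tau)$ with $0\le n_\tau\le JT$, let $\mathbf s(\mathbf n)$ be the list of thresholds in which $D_\tau-1$ occurs $n_\tau$ times. Put
\[
\Delta(\mathbf n)=\sum_\tau n_\tau\varphi_\lambda(D_\tau)-m(\mathbf s(\mathbf n)).
\]
These lists are admissible inputs, so we can compute $\max_{\mathbf n}\Delta(\mathbf n)$ to within $1$.

If $\mu(f)\le\lambda$, then $\varphi_\lambda$ is valid, and so $\Delta(\mathbf n)\le0$ for all $\mathbf n$.

If $\mu(f)\ge\lambda+\gamma$, take a proper structure $\Omega$ on which the average of $f$ is at least $\lambda+\gamma/2$. Let $\cF_\Omega$ have $a_\tau$ vertices of type $\tau$, and put $n_\tau=\lceil Ta_\tau/|\Omega|\rceil$. For a multiple $n$ of $|\Omega|\prod_\tau D_\tau$, take $nT/|\Omega|$ vertex-disjoint copies of $\cF_\Omega$. For each $\tau$ we need at most $n$ further vertices of degree $D_\tau$ to reach $nn_\tau$, and their number is divisible by $D_\tau$. We supply them by disjoint copies of the family of all subsets of size at most two of a $D_\tau$-set, at a cost of at most $D_\tau$ sets per vertex. By~\eqref{eq:constr},
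\[
m(\mathbf s(\mathbf n))\le\sum_\tau n_\tau\varphi_\lambda(D_\tau)-\frac{\xi\gamma T}2+\sum_\tau D_\tau.
\]
So $\Delta(\mathbf n)\ge3$, and the two cases can be told apart.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}

By Theorem~\ref{thm:transfer} it remains to exhibit suitable local functions. In both parts a point is \emph{good} if it obeys a list of local rules, and \emph{bad} otherwise. The number of bad points is denoted by $b$.

\begin{proof}[Proof of Theorem~\ref{thm:second}\,(1)]
Fix a Turing machine for which the set $E$ of positive integers on which it halts is undecidable. We use the standard encoding of computations by pictures whose rows are successive configurations, with the input written in unary in the bottom row (see~\cite{GR}). It gives a finite alphabet $\Gamma$, some of whose elements are \emph{input letters}, and a set $\Theta$ of $2\times2$ arrays over $\Gamma\cup\{\#\}$ with the following property. Call a rectangular array over $\Gamma$ \emph{admissible} if, after it is framed by $\#$, all its $2\times2$ subarrays lie in $\Theta$. Then $n\in E$ if and only if the bottom row of some admissible array begins with exactly $n$ input letters. In that case there is such an array with at least $n$ rows and no other input letters.

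Our structures have generators $h$ (right) and $v$ (up). A label consists of a letter of $\Gamma$ and a bit saying whether the point is \emph{shaded}. The rules for a point $x$ are as follows, where $\sigma\in\{h,h^{-1}\}$ and $\sigma'\in\{v,v^{-1}\}$.
\begin{enumerate}
\item[(a)] If $\sigma x$ and $\sigma'x$ are defined, then $\sigma\sigma'x$ and $\sigma'\sigma x$ are defined and equal.
\item[(b)] The array formed by the letters of $x,\sigma x,\sigma'x,\sigma\sigma'x$ lies in $\Theta$. If $\sigma x$ or $\sigma'x$ is undefined, we write $\#$ for it and for $\sigma\sigma'x$.
\item[(c)] If $x$ is an \emph{input point}, that is, it carries an input letter, then $x$ is shaded, $v^{-1}x$ is undefined, and $h^{-1}x$ is undefined or an input point.
\item[(d)] If $x$ and $hx$ are shaded, then $vx$ is defined and shaded.
\end{enumerate}
An input point $x$ is an \emph{end} if $hx$ is undefined or is not an input point. For $n\ge1$ put $C_n=2+(n+1)(2n+1)5^n$ and
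\[
f_n=(2n+1)\mathbf 1_{\rm input}-2\cdot\mathbf 1_{\rm shaded}-(n^2-1)\mathbf 1_{\rm end}-C_n\mathbf 1_{\rm bad}.
\]
We show that $\mu(f_n)\le0$ if and only if $n\notin E$. All the $f_n$ have the same generators and labels, and radius $2$. So Theorem~\ref{thm:transfer} with $\lambda=0$ then completes the proof.

If $n\in E$, take an admissible array as above. Number its columns and rows from $0$, and shade the cells $(i,j)$ with $i+j<n$. All points are good, and the sum of $f_n$ is $(2n+1)n-n(n+1)-(n^2-1)=1$.

Now let $n\notin E$, and consider any structure. The generator $h$ splits the input points into maximal paths and cycles, which we call \emph{runs}. Suppose that a run is a path of exactly $n$ good points. By (c), its first point $x$ has no predecessor under $h$ or $v$. If all defined points $v^jh^ix$ were good, then (a) and induction on $j$ would show that they form a rectangle that no generator or inverse leaves. By (b) this would be an admissible array, contrary to $n\notin E$. So one of these points is bad. We charge the run to a bad point $h^ix$ if there is one, and to a bad point $v^jh^ix$ otherwise. In the second case no $h^ix$ has a predecessor under $v$, by (a). So $x$ can be recovered from the bad point by going left as far as possible, or by going first down and then left as far as possible. Hence there are at most $2b$ such runs.

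The columns $x,vx,v^2x,\dots$ above distinct good input points are disjoint. Assign to each input point its own contribution to the first and third terms of $f_n$. If it is good, assign to it also the contribution of its column to the second term. No point is assigned more than $2n+1$.

Call a point \emph{safe} if there is no bad point within distance $n$. If $x$ is safe and $x,hx,\dots,h^jx$ are input points, where $j\le n$, then (a), (c) and (d) show that $x,vx,\dots,v^jx$ are shaded. So a safe input point is assigned a negative amount unless it is among the last $n$ points of a run that is a path. Consider such a run, and let $n'$ be the minimum of its length and $n+1$. If its last $n'$ points are safe, then their total is at most
\[
\sum_{j<n'}(2n-1-2j)-(n^2-1)=1-(n-n')^2.
\]
This is positive only for the runs counted in the previous paragraph. If one of them is not safe, then their total is at most $(n+1)(2n+1)$. At most $5^nb$ points are not safe, so the assigned amounts add up to at most $C_nb$. Thus the sum of $f_n$ is at most $0$.
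\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}\,(2)]
It suffices to find a local function with $\mu(f)=1/e$. We use generators $h,v,u$ and the labels black and white. The components of $h$, which are paths and cycles, are called \emph{rows}. A point is \emph{initial} if it has no predecessor under $h$. The rules for a point $x$ are as follows.
\begin{enumerate}
\item[(a)] If $x$ is initial, then $u^{-1}x$ is defined.
\item[(b)] If $hx$ is defined, then $ux$ and $uhx$ are defined and initial, $vux=uhx$, and $uhx$ is black.
\item[(c)] If $vx$ is defined, then $hx$ is defined if and only if $hvx$ is, and in that case $vhx=hvx$.
\item[(d)] If $x$ is black and $vx$ is defined, then $hvx$ is defined and black.
\end{enumerate}
A point $x$ is a \emph{leaf} if $ux$ is undefined. Put $f=\mathbf 1_{\rm leaf}-4\cdot\mathbf 1_{\rm bad}$.

For the lower bound, take as points all sequences $(i_n,i_{n-1},\dots,i_j)$ with $1\le j\le n$ and $0\le i_l<l$ for all $l$. Let $h$ increase the last entry by one, let $v$ increase the penultimate entry by one, and let $u$ append a zero, whenever the result is a point. A point is black if it has a penultimate entry and this exceeds its last entry. The only bad point is the one-term sequence $(0)$. There are $n!$ leaves among $n!\sum_{j<n}1/j!$ points. Letting $n\to\infty$ gives $\mu(f)\ge1/e$.

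For the upper bound, define
\[
G(n)=1+\frac1{n+1}+\frac1{(n+1)(n+2)}+\cdots.
\]
This function is decreasing, with $G(0)=e$, $G(1)<2$ and $G(n)-1=G(n+1)/(n+1)$. In an arbitrary structure $\Omega$, let $A(x)$ be the row of $ux$ if $ux$ is defined and initial, and let $A(x)$ be empty otherwise. These sets are pairwise disjoint. Cut the step from $x$ to $hx$ if $x$ or a point of $A(x)$ is bad. At most $2b$ steps are cut.

If the step from $x$ to $hx$ is not cut, then by (b) and (c) the map $v$ is an order-preserving bijection from $A(x)$ to $A(hx)$. After $j\ge1$ consecutive uncut steps, the $j$-th point of $A(h^jx)$ exists and is black, by (b) and (d). Hence the cuts divide the rows into paths $Y$ on each of which $|A(x)|$ has a constant value $n\ge|Y|-1$. For such a path,
\[
\sum_{x\in Y}\bigl(G(|A(x)|)-1\bigr)=\frac{|Y|\,G(n+1)}{n+1}\le G(|Y|).
\]
Let $\Sigma$ be the sum of $G(|R|)$ over all rows $R$ that are paths. A row with $j\ge1$ cuts yields at most $2j$ paths $Y$. Therefore
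\[
\sum_{x\in\Omega}G(|A(x)|)\le|\Omega|+\Sigma+8b.
\]
On the other hand, by (a) all but at most $b$ of the rows that are paths occur as some $A(x)$, and every leaf contributes $G(0)=e$. So if there are $n_0$ leaves, then the left side is at least $en_0+\Sigma-2b$. It follows that $en_0\le|\Omega|+10b$. Hence $n_0-4b\le|\Omega|/e$, as required.
\end{proof}

\section{Further Remarks and Open Problems}

The valid step functions with jumps in a given finite set form a closed convex set in a space of finite dimension. By Theorem~\ref{thm:second} this set need not be a rational polyhedron, and it need not even be definable by polynomial inequalities with rational coefficients. This is in contrast with the face numbers of hereditary families, which the Kruskal--Katona theorem describes completely.

Our reduction uses many thresholds, one for each type. With a single threshold, the vertices of smaller degree in a block would have to make up the difference elsewhere, and we do not know how to control what they would do. So the central question remains open.

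\begin{problem}
Is there an algorithm that approximates $m(s)$ to any given precision? Is $m(s)$ rational for every $s$?
\end{problem}

One may also ask how narrow the range of the thresholds can be made. Formula~\eqref{eq:known} holds at distance less than $d$ from $2^{d-1}$, whereas Theorem~\ref{thm:main} needs a window of width $2^{\eps d}$.

\begin{problem}
Let $A\ge1$ be fixed. Can $m(s_1,\dots,s_r)$ be approximated by an algorithm when all thresholds lie in $[2^{d-1}-d^A,\,2^{d-1}]$?
\end{problem}

\end{document}
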